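\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[title]{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\GG}{\mathcal G}
\newcommand{\dd}{\mathrm d}
\newcommand{\sm}{\setminus}
\newcommand{\ci}{\perp\!\!\!\perp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\title{\textbf{Tail graphical models on lattices}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An ergodic Markov chain can be asymptotically dependent, and its extremes are then described by a random walk. We show that, under positive dependence, this has no counterpart on lattices of higher dimension. Consider a stationary, isotropic, totally positive graphical model on $\ZZ^d$ in a max-domain of attraction. If $d\ge3$ and the field is ergodic, or if $d=2$ and its covariances decay exponentially, then every pair of sites is asymptotically independent. No form is assumed for the interaction. The proof rests on three further results. On any graph, weak limits of totally positive graphical models keep the graph whenever their margins are continuous. On a lattice, asymptotic dependence decays at most polynomially with distance if $d=2$, and does not vanish with distance if $d\ge3$. Finally, all isotropic lattice graphical models obey a spectral bound whose constant depends only on $d$.
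\end{abstract}

\section{Introduction}
The first decision in an analysis of joint extremes is whether the variables are \emph{asymptotically dependent}, so that their largest values can occur together, or \emph{asymptotically independent}. The two cases lead to very different extrapolations, and data rarely settle the matter. It is therefore natural to ask what a conditional independence graph says about it.

For the graphs studied so far, the graph leaves the choice open. Smith (1992) showed that an asymptotically dependent Markov chain behaves like a random walk after an extreme value. Segers (2020) and Asenova and Segers (2023) extended this to trees and block graphs, and Papastathopoulos et al.\ (2017) treated asymptotically independent chains. Casey and Papastathopoulos (2023) brought both types together on decomposable graphs. Assuming that the transition kernels converge, they obtained a limit, the \emph{tail graphical model}, which retains the graph. Papastathopoulos and Wadsworth (2026) developed a geometric version on block graphs.

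Engelke and Hitz (2020) instead defined graphical models directly for asymptotically dependent limits, on any connected graph. Little is known about when these arise from ordinary graphical models. Hitz and Evans (2016) work under convergence of densities, and the review of Engelke et al.\ (2024) points both to the technical assumptions of the available limit theorems and to the lack of results beyond simple graphs. This leaves out the lattice $\ZZ^d$, the standard graph of spatial statistics (Besag, 1974).

Our main result, Theorem~\ref{thm:main}, is that on a lattice the graph makes the decision. For stationary, isotropic and totally positive fields in a max-domain of attraction, ergodicity forces asymptotic independence when $d\ge3$, and a finite correlation length does so when $d=2$. For these fields, a non-trivial tail graphical model can only be of the asymptotically independent kind. The closest earlier obstruction that we know is due to Papastathopoulos and Strokorb (2016). It concerns vectors that are themselves max-stable and does not extend to their domains of attraction, as Markov chains show. Ours concerns the domain of attraction and depends on the dimension.

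We show that an asymptotically dependent limit must be a random surface with a convex potential, and that such a surface is too stiff for its dependence to decay quickly. For uniformly convex potentials, stiffness goes back to Brascamp et al.\ (1975). Wider classes were treated by Magazinov and Peled (2022), Dario (2024) and Sellke (2024). Here the potential is produced by a limit and cannot be chosen. It may have flat pieces and hard constraints, and the surface need not have stationary increments. We take from Magazinov and Peled the combination of a quantile form of the Brascamp--Lieb inequality with percolation, and we supply the missing curvature by adding noise. In the other direction, we prove a form of the infrared bound of Fr\"ohlich et al.\ (1976) that is uniform over interactions and over thresholds. The joint use of axial and diagonal reflections follows Aizenman and Duminil-Copin (2021), and the martingale step follows Lyons and Zheng (1988) and Naor et al.\ (2006).

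Section~\ref{sec:back} gives the background, Section~\ref{sec:main} the theorems and Section~\ref{sec:ex} examples. Appendix~\ref{app:tools} lists the standard results that we use. Proofs are in Appendices~\ref{app:proofs} and~\ref{app:ex}.

\subsection{Some notation}
We write $\bm x_A=(x_v:v\in A)$, and $\vee,\wedge$ for componentwise maximum and minimum. Increasing means non-decreasing in each coordinate. The unit vectors of $\ZZ^d$ are $e_1,\dots,e_d$. For $Q\subset\ZZ^d$, $\partial Q$ is the set of sites outside $Q$ with a nearest neighbour in $Q$, and $\bar Q=Q\cup\partial Q$. For a site $y$ we write $\partial y$ and $\bar y$. The increment of $\phi$ along an arbitrarily oriented edge $b$ is $\nabla_b\phi$. Positive constants $c$ and $C$ may change from line to line.

\section{Background}\label{sec:back}
\subsection{Graphical models and total positivity}
A family $\bm X=(X_v:v\in V)$ is a \emph{graphical model} on a graph $\GG$ if $\bm X_A\ci\bm X_{A'}\mid\bm X_S$ whenever $S$ separates $A$ from $A'$. Continuous margins can be standardized, so we assume the following.
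\begin{description}
\item[Assumption $A_0$.] \emph{Each $X_v$ is unit exponential.}
\end{description}
A law on $[-\infty,\infty]^k$ is \emph{totally positive} (MTP$_2$) if, however each axis is cut into finitely many intervals, the cell probabilities satisfy
\begin{equation}\label{eq:tp}
p(\bm i)\,p(\bm j)\le p(\bm i\vee\bm j)\,p(\bm i\wedge\bm j).
\end{equation}
This holds when a density satisfies the same inequality, for instance a product of edge factors that each do. Such interactions are called attractive, or ferromagnetic. R\"ottger et al.\ (2023) show that the corresponding property of limit laws holds in many standard extreme value models.
\begin{description}
\item[Assumption $A_1$.] \emph{The finite-dimensional distributions of $\bm X$ are totally positive.}
\end{description}

\subsection{Multivariate regular variation}
The next assumption says that the finite-dimensional distributions lie in a max-domain of attraction.
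\begin{description}
\item[Assumption $A_2$.] \emph{For each finite $B\subset V$, the measure $e^t\,\PP(\bm X_B-t\bm1\in\cdot)$ converges vaguely on $[-\infty,\infty]^B\sm\{-\infty\bm1\}$, as $t\to\infty$, to a measure $\Lambda_B$.}
\end{description}
The exponent measure satisfies $\Lambda_B(\cdot+s\bm1)=e^{-s}\Lambda_B$. Hence, given $X_v>t$, the vector $\bm X_B-t\bm1$ converges in distribution to $\bm Y^{(v)}=E\bm1+\bm\Theta^{(v)}$. Here $E$ is unit exponential and independent of $\bm\Theta^{(v)}\in[-\infty,\infty)^B$, and $\Theta^{(v)}_v=0$. The pair $(v,z)$ is asymptotically dependent if
\begin{equation}\label{eq:chi}
\chi_{vz}=\lim_{t\to\infty}\PP(X_z>t\mid X_v>t)=\EE\min\{1,\exp\Theta^{(v)}_z\}
\end{equation}
is positive, and asymptotically independent otherwise.

\begin{proposition}\label{prop:classes}
Under $A_0$--$A_2$, asymptotic dependence is an equivalence relation on $V$. If $B$ lies in one class, then $\Lambda_B$ is concentrated on $\RR^B$.
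\end{proposition}

\section{Extremes of totally positive graphical models}\label{sec:main}
\subsection{Tail graphical models on arbitrary graphs}
Conditional independence is usually lost under weak convergence, which is why earlier work assumes that kernels or densities converge. Under total positivity this is unnecessary.

\begin{theorem}\label{thm:inherit}
Let $\bm X^n$ be totally positive random vectors converging in distribution to a real random vector $\bm Z$ with continuous margins. If $\bm X^n_A\ci\bm X^n_{A'}\mid\bm X^n_S$ for all $n$, then $\bm Z_A\ci\bm Z_{A'}\mid\bm Z_S$.

In particular, let $\bm X$ be a graphical model on any finite graph $\GG$, satisfying $A_0$ and $A_1$.
\begin{enumerate}
\item[$(i)$] Suppose that the law of $\{\bm X_{V\sm v}-\bm a(t)\}/\bm b(t)$ given $X_v=t$, where $\bm b(t)>\bm0$, has a weak limit with continuous margins. Then the limit is a graphical model on $\GG$ with $v$ deleted.
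\item[$(ii)$] If $A_2$ holds and all pairs are asymptotically dependent, then each $\bm Y^{(v)}$ is a graphical model on $\GG$.
\end{enumerate}
\end{theorem}
For three scalar variables, the first assertion is close to the continuity of the Markov product of stochastically monotone copulas (Siburg and Strothmann, 2021).

\subsection{Lattice graphical models}
Now let $V=\ZZ^d$, $d\ge2$, with nearest-neighbour edges. Put $\ell_1=e_1$ and $\ell_j=e_1-e_j$ for $j\ge2$. We call the sets $\{z:\ell_j\cdot z=n\}$, $n\in\ZZ$, \emph{mirrors}. Each mirror separates the lattice, and reflection in it is a graph automorphism.
\begin{description}
\item[Assumption $B_1$.] \emph{The field is stationary and isotropic: its law is invariant under translations, and under permutations and sign changes of the coordinates of $\ZZ^d$.}
\item[Assumption $B_2$.] \emph{Each $X_y$ is conditionally independent of the rest of the field given $\bm X_{\partial y}$. The two sides of each mirror are conditionally independent given the values on the mirror.}
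\end{description}
Every graphical model on the lattice satisfies $B_2$. For conditions under which a Gibbs measure has this global Markov property, see F\"ollmer (1980). Write $\chi(z)=\chi_{0z}$.

\begin{theorem}\label{thm:main}
Let $\bm X$ satisfy $A_0$--$A_2$, $B_1$ and $B_2$. Suppose that either
\begin{enumerate}
\item[$(i)$] $d\ge3$ and $\bm X$ is ergodic; or
\item[$(ii)$] $d=2$ and $\Cov(X_0,X_{ne_1})=O(e^{-\gamma n})$ for some $\gamma>0$.
\end{enumerate}
Then $\chi(z)=0$ for all $z\ne0$.
\end{theorem}

This follows from two bounds that pull in opposite directions. Let $R(z)=\log(2+|z|)$ if $d=2$, and $R(z)=1$ if $d\ge3$. This is the order of the effective resistance between $0$ and $z$. Let $\Gamma(z)=\Var\Theta^{(0)}_z$ be the extremal variogram.

\begin{theorem}\label{thm:lower}
Under $A_0$--$A_2$, $B_1$ and $B_2$, either $\chi(z)=0$ for all $z\neq0$, or there is $C<\infty$ such that
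\[
\Gamma(z)\le CR(z)\quad\text{and}\quad\chi(z)\ge e^{-CR(z)},\qquad z\in\ZZ^d.
\]
\end{theorem}

\begin{theorem}\label{thm:upper}
Let $\bm X$ satisfy $B_1$ and $B_2$, and let $F(X_0)$ have finite positive variance. Let $\sigma$ be the probability measure on the torus $(-\pi,\pi]^d$ with $\operatorname{Corr}\{F(X_0),F(X_z)\}=\int e^{\iota k\cdot z}\sigma(\dd k)$, where $\iota^2=-1$. Then
\[
(\sin^2k_1+\dots+\sin^2k_d)\,\sigma(\dd k)\le C_d\,\dd k,
\]
where $C_d$ depends only on $d$.
\end{theorem}

\begin{remark}\normalfont
Ergodicity concerns large distances at a fixed threshold, whereas $\chi$ concerns high thresholds at a fixed distance. In general the first says nothing about the second. The uniformity in $F$ in Theorem~\ref{thm:upper} is what connects them.
\end{remark}

\section{Examples}\label{sec:ex}
\subsection{The same interaction on a chain and on a lattice}
The density $f(x,y)=2(1+x+y)^{-3}$ on $(0,\infty)^2$ satisfies \eqref{eq:tp}. The stationary Markov chain with this bivariate density is reversible, ergodic, totally positive and regularly varying, and $\chi(1)=1/2$. So Theorem~\ref{thm:main}$(i)$ fails for $d=1$.

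Now use $f$, or any other symmetric totally positive function, as the edge factor of a Gibbs measure on $\ZZ^3$. Theorem~\ref{thm:main} shows that no choice of site factors can make an ergodic field satisfying our assumptions asymptotically dependent.

\subsection{H\"usler--Reiss limits}\label{sec:HR}
Let $d\ge3$, let $\bm W$ be the Gaussian free field on $\ZZ^d$, and let $E$ be an independent unit exponential variable. After marginal standardization, $E\bm1+\bm W$ satisfies all five assumptions. Its exponent measures are H\"usler--Reiss, with
\[
\Gamma(z)=\Var(W_z-W_0),\qquad \chi(z)=2-2\Phi\{\Gamma(z)^{1/2}/2\},
\]
where $\Phi$ is the standard normal distribution function. So the second alternative in Theorem~\ref{thm:lower} occurs, and ergodicity cannot be dropped from Theorem~\ref{thm:main}.

For $d=2$, the increments of the free field still define H\"usler--Reiss exponent measures, with $\Gamma(z)$ of order $\log|z|$. These match the orders in Theorem~\ref{thm:lower}. We do not know whether an ergodic planar graphical model with slowly decaying covariances can be attracted to them. We also leave open whether isotropy or total positivity can be removed from Theorem~\ref{thm:main}.

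\begin{appendices}
\section{Standard results}\label{app:tools}
The first three facts follow from their discrete versions by refining the grid; see Karlin and Rinott (1980) and Colangelo et al.\ (2006).
\begin{enumerate}
\item[(T1)] Total positivity is preserved by marginalization, increasing maps of the coordinates, weak limits, conditioning on a product of intervals, and reweighting by a product of positive continuous univariate functions. Almost all conditional laws given a subvector are totally positive. The support is closed under $\vee$ and $\wedge$.
\item[(T2)] A totally positive vector is associated, that is, increasing functions of it have non-negative covariance. For bounded increasing $F$, $\EE\{F(\bm X_A)\mid\bm X_S=\bm x\}$ has a version that is increasing on all of $\RR^S$.
\item[(T3)] Consequently, with finite variances, $\Cov(X_y,X_z)\ge\EE\Cov(X_y,X_z\mid\bm X_S)\ge0$. Two associated variables with zero covariance are independent.
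\end{enumerate}
For the next two, see Pr\'ekopa (1973), Borell (1975) and Brascamp and Lieb (1976).
\begin{enumerate}
\item[(L1)] Marginals of log-concave functions and weak limits of log-concave laws are log-concave. A log-concave law has exponential tails, and it has a bounded log-concave density if its support has an interior point. On $\RR$, a log-concave density with supremum $M$ has variance at most $C/M^2$, with $C$ universal.
\item[(L2)] If $e^{-K}$ is a probability density and $\nabla^2K$ is continuous and positive definite, then $\Var g\le\EE\{\nabla g^\top(\nabla^2K)^{-1}\nabla g\}$ for square-integrable $g\in C^1$.
\end{enumerate}
Two sites are $*$-adjacent if their distance in the maximum norm is one. Let $d\ge2$.
\begin{enumerate}
\item[(G1)] Let $J\subset\ZZ^d$ be finite and $*$-connected. Its \emph{exterior boundary}, the set of sites $*$-adjacent to $J$ in the infinite nearest-neighbour component of $\ZZ^d\sm J$, is nearest-neighbour connected (Tim\'ar, 2013).
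\item[(G2)] For each $j\in\ZZ^d$ there is a random nearest-neighbour path from $0$ to $j$, confined to a finite set, whose visiting probabilities satisfy $\sum_ip_i^2\le CR(j)$. It is obtained by following the unit current flow in a large box (Lyons and Peres, 2016, Chapters 2 and 3).
\end{enumerate}

\section{Proofs}\label{app:proofs}
\subsection{Proof of Proposition \ref{prop:classes}}
Suppose $\chi_{vz}>0$. Write $\Theta=\Theta^{(v)}_z$ and $p=\PP(\Theta=-\infty)$. By (T1), $(E,E+\Theta)$ is totally positive. Apply \eqref{eq:tp} with the intervals $[0,1)$ and $[n,n+1)$ on the first axis, and with $\{-\infty\}$ and a bounded interval $I$ on the second. Since $E$ and $\Theta$ are independent,
\[
p\,\PP(E+\Theta\in I\mid E<1)\le p\,\PP(E+\Theta\in I\mid n\le E<n+1).
\]
The right side tends to zero as $n\to\infty$, and the probability on the left is positive for some $I$. So $p=0$. By homogeneity, $\chi_{vz}>0$ is therefore equivalent to $\Lambda_B(\phi_v>-\infty,\phi_z=-\infty)=0$ for $B\ni v,z$. The first relation is symmetric and the second is transitive. Both assertions follow.\qed

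\subsection{Proof of Theorem \ref{thm:inherit}}
We may assume $S\neq\emptyset$. Let $\mu$ be the law of $\bm Z_S$, which is totally positive. Write $\bm x<\bm y$ for strict inequality in every coordinate.

We claim that a Borel set $D$ containing no pair $\bm x<\bm y$ is $\mu$-null. Otherwise, martingale convergence gives a dyadic cube $Q$ with $\mu(D\mid Q)>1-2^{-|S|}$. The law $\mu(\cdot\mid Q)$ is associated and has continuous margins. If $\bm m$ is its vector of medians, it gives mass at least $2^{-|S|}$ to each of $\{\bm x<\bm m\}$ and $\{\bm x>\bm m\}$. Then $D$ meets both sets, a contradiction.

Let $F$ and $G$ be bounded, continuous and increasing. Let $f_n$ and $g_n$ be uniformly bounded increasing versions of the conditional expectations of $F(\bm X^n_A)$ and $G(\bm X^n_{A'})$ given $\bm X^n_S$. Pass to a subsequence along which they converge at all rational points $\bm q$, and put
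\[
f(\bm x)=\sup_{\bm q<\bm x}\lim_nf_n(\bm q),\qquad f^+(\bm x)=\inf_{\bm q>\bm x}\lim_nf_n(\bm q).
\]
If $\bm x<\bm y$ then $f^+(\bm x)\le f(\bm y)$. By the claim, $\{f<r<f^+\}$ is null for every rational $r$, so $f=f^+$ almost everywhere. At such a point, monotonicity gives $f_n(\bm x_n)\to f(\bm x)$ whenever $\bm x_n\to\bm x$. Define $g$ in the same way. For bounded continuous $h$, conditional independence and the extended continuous mapping theorem give
\[
\EE\{F(\bm Z_A)G(\bm Z_{A'})h(\bm Z_S)\}=\lim_n\EE\{(f_ng_nh)(\bm X^n_S)\}=\EE\{(fgh)(\bm Z_S)\}.
\]
The same computation with $G=1$, and with $F=1$, identifies $f$ and $g$ as the conditional expectations under the limit law. Bounded continuous increasing functions determine laws, so the first assertion follows.

For $(i)$, take $t_n\to\infty$ outside the null set where the conditional law fails to be totally positive or graphical. For $(ii)$, enlarge $A$ and $A'$ so that $A,A',S$ partition $V$. Conditioning on $X_v>t$ then preserves the conditional independence. The margins of $\bm Y^{(v)}$ are real and continuous by Proposition~\ref{prop:classes}.\qed

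\subsection{Subsidiary results}
In this subsection the assumptions of Theorem~\ref{thm:lower} hold and $\chi(z)>0$ for all $z$. Thus $\Lambda_B$ is concentrated on $\RR^B$, and its restrictions to the sets $\{\phi_v>s\}$ are totally positive.

Let $\rho$ be a finitely supported probability vector on $\ZZ^d$, and let $B$ contain its support. The measure $e^{\rho\cdot\phi}\Lambda_B(\dd\phi)$ is invariant under $\phi\mapsto\phi+s\bm1$. It is therefore proportional to the product of Lebesgue measure in $s$ and a probability law $P^\rho$ for the increments of $\phi$. If $\rho$ is the unit mass at $v$, this is the law $P^v$ of the increments of $\bm\Theta^{(v)}$. In general,
\begin{equation}\label{eq:tilt}
\dd P^z=e^{\phi_z-\phi_v}\,\dd P^v,\qquad \dd P^\rho\propto e^{\rho\cdot\phi-\phi_v}\,\dd P^v,
\end{equation}
and the second normalizing constant is finite by Jensen's inequality. These laws are consistent in $B$, so they define a law $P^\rho$ for the increments on all of $\ZZ^d$. \emph{All constants below are independent of $\rho$.}

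\begin{lemma}\label{lem:smooth}
Let $\phi\sim P^\rho$ and $\psi=\phi+\tau\varepsilon$, where $\tau>0$ and the $\varepsilon_y$ are independent standard normal variables, independent of the increments of $\phi$. Fix the additive constant by $\psi_0=0$, and let $0\in B$. Then $\psi_B$ has a density $e^{-K}$, where $K$ extends to a smooth function on $\RR^B$ with
\begin{equation}\label{eq:hess}
u^\top\nabla^2K\,u=\tau^{-4}\sum_{\{y,z\}\subset B}\Cov(\phi_y,\phi_z\mid\psi_B)\,(u_y-u_z)^2\le\tau^{-2}|u|^2 .
\end{equation}
The law of $\phi_B$ given $\psi_B$ is totally positive. Under $P^\rho$, the increments of $\phi_B$ have a log-concave law.
\end{lemma}
\begin{proof}
The joint law of $(\phi_B,\psi_{B\sm0})$ is proportional to
\[
\exp\{\rho\cdot\phi-|\psi-\phi|^2/(2\tau^2)\}\,\Lambda_B(\dd\phi)\,\dd\psi_{B\sm0},
\]
so the conditional law is totally positive by (T1). Integrating over $\phi$ defines $e^{-K(\psi)}$ for all $\psi\in\RR^B$. We have $K(\psi+s\bm1)=K(\psi)$ and $\nabla^2K=\tau^{-2}I-\tau^{-4}\Cov(\phi_B\mid\psi_B)$. The rows of this matrix sum to zero, which gives \eqref{eq:hess}. The covariances are non-negative, so $K$ is convex. Let $\tau\to0$ and use (L1).
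\end{proof}

The link between total positivity of exponent measures, log-concavity and graph Laplacians appears in R\"ottger et al.\ (2023). For the rest of the subsection we assume also that $\chi(z)<1$ for all $z\ne0$.

\begin{lemma}\label{lem:gibbs}
Each $\Lambda_B$ has a density $\lambda_B$ that satisfies \eqref{eq:tp} and is positive and continuous on an open convex set $\Omega_B$, which contains the constant vectors, and zero elsewhere. There are $a\in(0,\infty]$, $m\in\RR$ and an even convex function $U$, finite exactly on $(-a,a)$ and non-constant if $a=\infty$, with the following properties.
\begin{enumerate}
\item[$(i)$] If $\bar Q\subset B$ then, as a function of $\phi_Q$, $\lambda_B$ is proportional to
$\exp\{-\sum_{b\cap Q\ne\emptyset}U(\nabla_b\phi)-m\sum_{y\in Q}\phi_y\}$.
\item[$(ii)$] If $\bar Q\subset B$ and $T$ is a set of edges in $Q$, then $\lambda_B\exp\{\sum_{b\in T}U(\nabla_b\phi)\}$ is log-concave on $\Omega_B$.
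\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The support.} By Lemma~\ref{lem:smooth} and $B_1$, the support of $\Lambda_{\{y,z\}}$ is a strip $|\phi_y-\phi_z|\le a(y-z)$, with $a(y-z)\in(0,\infty]$ because $\chi<1$. Suppose $u\in\RR^B$ satisfies all these constraints. Choose $u^{yz}$ in the support of $\Lambda_B$ within $\delta$ of $u$ at $y$ and $z$. Then $\bigvee_y\bigwedge_zu^{yz}$ is in the support and is within $\delta$ of $u$ everywhere. So the support is the intersection of the strips. Its interior $\Omega_B$ contains the constants. By (L1), $\lambda_B=e^{-H_B}$ with $H_B$ finite and convex on $\Omega_B$. Shrinking the cells in \eqref{eq:tp} gives that inequality for $\lambda_B$. In the sense of distributions on $\Omega_B$,
\begin{equation}\label{eq:lap}
\partial_y\partial_zH_B\le0\quad(y\ne z),\qquad\sum_z\partial_zH_B=1.
\end{equation}

\emph{The Markov property.} Let $\bar y\subset B$ and $v\in\partial y$. Apply Theorem~\ref{thm:inherit} to $\bm X_B-t\bm1$ given $X_v>t$, with $S=\partial y$. Together with homogeneity, this gives
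\begin{equation}\label{eq:markov}
\lambda_B\,\lambda_{\partial y}=\lambda_{B\sm y}\,\lambda_{\bar y}
\end{equation}
almost everywhere. Each side is positive and continuous on an open convex set and zero elsewhere, so \eqref{eq:markov} holds everywhere. Put $a=a(e_1)$. By \eqref{eq:markov} and the form of $\Omega_{\bar y}$, a point of $\Omega_B$ stays in $\Omega_B$ when $\phi_y$ is moved to any value at distance less than $a$ from all neighbouring values. Any two points of an open convex set are joined within it by a chain of single-coordinate moves. Hence a non-empty section of $\Omega_B$ at fixed $\phi_{B\sm Q}$ consists of all $\phi_Q$ with $|\nabla_b\phi|<a$ for the edges $b$ meeting $Q$.

\emph{The potential.} By \eqref{eq:markov}, $\partial_yH_B=\partial_yH_{\bar y}$. Let $y$ and $z$ be neighbours, so that $\bar y\cap\bar z=\{y,z\}$, and take $B$ large. Then $-\partial_y\partial_zH_B$ is a non-negative distribution that is annihilated by $\partial_w$ for $w\ne y,z$, and by $\sum_w\partial_w$. It therefore equals $U''(\phi_y-\phi_z)$ for a convex function $U$ on $(-a,a)$. It does not depend on $B$. By $B_1$, we can take $U$ even and the same for all edges.

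Now $\partial_y\{H_B-\sum_{z\in\partial y}U(\phi_y-\phi_z)\}$ is annihilated by every $\partial_w$ with $w\neq y$, and by $\sum_w\partial_w$. So it is a constant $m$, which proves $(i)$. If $a=\infty$ and $U$ were constant, $\lambda_B$ would not be integrable in $\phi_y$. Finally, $H_B-\sum_{b\in T}U(\nabla_b\phi)$ still satisfies \eqref{eq:lap}. Its Hessian is thus a Laplacian with non-negative weights, which proves $(ii)$.
\end{proof}

\begin{lemma}\label{lem:local}
For every site $y$, the laws of the increments on $\bar y$ satisfy $P^\rho\le C\sum_{z\in\bar y}P^z$. For every non-empty open interval $I\subset(-a,a)$ there is $c_I>0$ with $P^\rho(\nabla_b\phi\in I)\ge c_I$ for all edges $b$.
\end{lemma}
\begin{proof}
On $\Omega_{\bar y}$ let $g=\lambda_{\bar y}^{-1}\int e^{\rho\cdot\phi}\lambda_B\,\dd\phi_{B\sm\bar y}$. This function is positive and continuous by (L1), and increasing by (T2). It satisfies $g(\phi+s\bm1)=e^sg(\phi)$. Comparison with constant vectors gives
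\[
g(\bm0)\exp(\min\nolimits_{\bar y}\phi)\le g(\phi)\le g(\bm0)\exp(\max\nolimits_{\bar y}\phi).
\]
On $\bar y$, the density of $P^\rho$ with respect to $P^y$ is proportional to $e^{-\phi_y}g$. It therefore lies between $\alpha\exp(\min_{\bar y}\phi-\phi_y)$ and $\alpha\sum_{z\in\bar y}e^{\phi_z-\phi_y}$ for some $\alpha$. Integration with respect to $P^y$ shows that $(2d+1)^{-1}\le\alpha\le C$. Both claims now follow from \eqref{eq:tilt} and $B_1$.
\end{proof}

The next lemma turns these local bounds into a product bound. Its proof refines the comparison between entropy and maximal density in Bobkov and Madiman (2011).

\begin{lemma}\label{lem:product}
For every finite set $T$ of edges containing no cycle, the density $f$ of $(\nabla_b\phi)_{b\in T}$ under $P^\rho$ satisfies $f(u)\le\prod_{b\in T}Ce^{-c|u_b|}$, with $c$ and $C$ independent of $T$.
\end{lemma}
\begin{proof}
Let $N=|T|$, let $\eta\sim f$, and let $h=-\EE\log f(\eta)$. Root each tree of $T$, and order the non-root sites so that parents precede children. The increment from a site $y$ to its parent is then the first one to involve $\phi_y$. Conditioning reduces entropy, so its entropy given the earlier increments is at least its entropy given all increments on $B\sm y$, for a large box $B$. By Lemma~\ref{lem:gibbs}$(i)$, the latter is the entropy of the increments on $\bar y$ minus that of the increments on $\partial y$. By Lemma~\ref{lem:local} and (L1), the first vector has a uniformly bounded density and the second has uniformly bounded second moments. The chain rule gives $h\ge-CN$.

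By Lemma~\ref{lem:gibbs}$(ii)$ and (L1), $f(u)\exp\{\sum_bU(u_b)\}$ is log-concave. Thus, if $f(u)>0$ and $0<\theta<1$,
\[
\log\frac{f\{\theta u+(1-\theta)\eta\}}{f(\eta)}\ge\theta\log\frac{f(u)}{f(\eta)}+\sum_bD_\theta(u_b,\eta_b),
\]
where $D_\theta(r,s)=\theta U(r)+(1-\theta)U(s)-U\{\theta r+(1-\theta)s\}\ge0$. The ratio on the left has expectation at most $(1-\theta)^{-N}$. Take expectations, apply Jensen's inequality, divide by $\theta$ and let $\theta\to0$. Fatou's lemma gives
\[
\log f(u)\le N-h-\sum_b\EE\{U(u_b)-U(\eta_b)-U'(\eta_b)(u_b-\eta_b)\}.
\]
Each term in braces is non-negative. If $a<\infty$ this finishes the proof, since $|u_b|\le a$. If $a=\infty$, choose a bounded open interval $I\subset(0,\infty)$ on which $U'\ge c$. The term in braces is at least $c|u_b|-C$ when $u_b\le0$ and $\eta_b\in I$, and also when $u_b\ge0$ and $\eta_b\in-I$. These events have probability bounded below, by Lemma~\ref{lem:local}.
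\end{proof}

We now bound the coefficients in \eqref{eq:hess} by local quantities. Take $\tau=1$ and an integer $n\ge4$. For an edge $b=\{y,y'\}$ with $y'-y\in\{e_1,\dots,e_d\}$, let $Q=Q_b$ be the box $y+[-n,n]^d$. For $\beta\in[0,1]^Q$, let $\nu_\beta$ be the law of $u_Q$ with density proportional to
\[
\exp\Big[-\sum_{b'\cap Q\neq\emptyset}U(\nabla_{b'}u)+\sum_{z\in Q}\big\{(\beta_z-m)u_z-\tfrac12(u_z-\psi_z)^2\big\}\Big],
\qquad u=\phi\text{ on }\partial Q .
\]
This law is totally positive. Put $\kappa_b=\min_\beta\Cov_{\nu_\beta}(u_y,u_{y'})\geq 0$; the minimum is attained by continuity. It is a function of $\varepsilon_Q$ and of the increments of $\phi$ on $\bar Q$, and this function does not depend on $\rho$. If $\bar Q_b\subset B$, then the law of $\phi_Q$ given $\psi_B$ and $\phi_{B\sm Q}$ is $\nu_\beta$ with $\beta=\rho_Q$. So (T3) gives
\begin{equation}\label{eq:kappa}
\Cov(\phi_y,\phi_{y'}\mid\psi_B)\ge\EE(\kappa_b\mid\psi_B).
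\end{equation}
For $j\in\ZZ^d$, let $D_j$ be the box $nj+[-n,n]^d$. Given $\delta>0$, call $j$ \emph{good} if $\kappa_b\ge\delta$ for all edges in $D_j$, and \emph{bad} otherwise.

\begin{lemma}\label{lem:bad}
For every $q>0$ there are $n$ and $\delta$ such that $\PP(\text{all }j\in J\text{ are bad})\le q^{|J|}$ for all finite $J\subset\ZZ^d$ and all $\rho$.
\end{lemma}
\begin{proof}
If $a=\infty$, then $\kappa_b>0$. Indeed, given the other coordinates, the density of $(u_y,u_{y'})$ is $e^{-U(u_y-u_{y'})}$ times positive univariate factors. It does not factorize, because $U$ is not affine, and (T3) applies.

If $a<\infty$, call a self-avoiding path $y_0,\dots,y_n$ \emph{taut} if $\phi_{y_0}-\phi_{y_n}\ge(n-3)a$. Suppose no taut path starts at $y$. Then $\phi_z\ge\phi_y+3a-a|z-y|_1$ whenever $|z-y|_1\ge n$. Hence
\[
u_z=\max(\phi_z,\ \phi_y+3a-a|z-y|_1)
\]
agrees with $\phi$ outside $Q$ and has increments bounded by $a$. Both $u_Q$ and $\phi_Q$ lie in the support of $\nu_\beta$, so the support of its coordinate $y$ has diameter at least $3a$. The coordinates $y$ and $y'$ differ by at most $a$, so their independence would force a diameter of at most $2a$. By (T3), $\kappa_b>0$.

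Thus, if $j$ is bad, either a taut path starts in $D_j$, or $0<\min_{b\subset D_j}\kappa_b<\delta$. Both events are determined by the increments and the noise in $D_j^+=nj+[-3n,3n]^d$. We weigh them with the bound of Lemma~\ref{lem:product}. The increments of a given taut path lie in a simplex of volume $(3a)^n/n!$. Summing over paths, the first event has weight at most
\[
q_1=(2n+1)^d(2d)^nC^n(3a)^n/n!,
\]
and we set $q_1=0$ if $a=\infty$. Let $q_2$ be the measure of the second event when the noise has its Gaussian law and the increments along a spanning tree of $D_j^+$ have the finite measure $\prod_bCe^{-c|u_b|}\dd u_b$. Then $q_1\to0$ as $n\to\infty$, and $q_2\to0$ as $\delta\to0$ for fixed $n$.

The set $J$ has a subset $J'$ with $|J'|\ge7^{-d}|J|$ whose boxes $D_j^+$ are disjoint. Choosing a path or a spanning tree in each of these boxes gives an edge set without cycles. Lemma~\ref{lem:product} and a union bound show that all of $J'$ is bad with probability at most $(q_1+q_2)^{|J'|}$. Choose first $n$ and then $\delta$.
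\end{proof}

\begin{lemma}\label{lem:var}
Under $P^\rho$, $\Var(\phi_z-\phi_0)\le CR(z)$ for all $z$.
\end{lemma}
\begin{proof}
Let $z\ne0$. For a finite box $B$ containing $0$, $z$ and the support of $\rho$, put
\[
\mathcal C_B=\inf\Big\{\sum_{b:\bar Q_b\subset B}\kappa_b(\nabla_bu)^2:\ u_0=0,\ u_z=1\Big\}.
\]

\emph{Step 1: $\PP\{\mathcal C_B\ge c/R(z)\}\ge3/4$ for all large $B$.} Choose $j$ with $z\in D_j$. The number of $*$-connected sets of size $r$ through a given site grows at most exponentially in $r$. So, for small $q$ in Lemma~\ref{lem:bad}, the $*$-cluster of bad sites at a given site has size at least $r$ with probability at most $100^{-r}$. A cluster that contains $0$, or separates it from infinity, contains some site $re_1$ with $r\ge0$ and has size at least $r+1$. Hence, with probability at least $7/8$, neither $0$ nor $j$ is bad or is separated from infinity by a cluster. Call this event $\mathcal H$.

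Let $\Pi(i)=\{i\}$ if $i$ is good, and let $\Pi(i)$ be the exterior boundary of the cluster of $i$ otherwise. Then $\Pi(i)$ consists of good sites, and $\PP\{i'\in\Pi(i)\}\le100^{-|i-i'|_\infty}$. On $\mathcal H$, any path $\gamma$ from $0$ to $j$ can be replaced by a path in $\bigcup_{i\in\gamma}\Pi(i)$. To do so, follow $\gamma$ until it is about to enter a cluster, use (G1) to travel along the exterior boundary to the site after its last visit to that cluster, and continue.

For a function $u$ on $\ZZ^d$, put $\mathcal E_i=\sum_{b\subset D_i}\kappa_b(\nabla_bu)^2$. If $i$ is good, $u$ oscillates by at most $C\mathcal E_i^{1/2}$ on $D_i$. Neighbouring boxes overlap. Average over the random path of (G2), taken independent of everything else. On $\mathcal H$ this gives
\[
|u_z-u_0|\le C\sum_{i'}w_{i'}\mathcal E_{i'}^{1/2},\qquad w_{i'}=\sum_ip_i\,1\{i'\in\Pi(i)\}.
\]
The weights $w$ have finite support almost surely, and each edge lies in a bounded number of boxes. By the Cauchy--Schwarz inequality, $\mathcal C_B\ge c/\sum w_{i'}^2$ on $\mathcal H$ once $B$ is large enough. By the inequalities of Minkowski and Young,
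\[
\EE\sum_{i'}w_{i'}^2\le\sum_{i'}\Big(\sum_ip_i10^{-|i-i'|_\infty}\Big)^2\le C\sum_ip_i^2\le CR(z).
\]
Markov's inequality completes the step.

\emph{Step 2: curvature of a marginal.} Fix such a $B$, and let $e^{-L(s)}$ be the density of $\psi_z$. Write $K=K(s,r)$, where $s=\psi_z$ and $r=\psi_{B\sm\{0,z\}}$. Since $\nabla^2K$ is bounded and $e^{-K}$ decays exponentially, we may differentiate under the integral. With (L2), we get
\[
L''(s)=\EE(K_{ss}\mid s)-\Var(K_s\mid s)\ge\EE(K_{ss}-K_{sr}K_{rr}^{-1}K_{rs}\mid s).
\]
The Schur complement on the right is the infimum of $u^\top\nabla^2K\,u$ over $u$ with $u_0=0$ and $u_z=1$. In that form the inequality also holds for singular $K_{rr}$, by adding a small multiple of $|r|^2$ to $K$ and passing to the limit. By \eqref{eq:hess} and \eqref{eq:kappa}, the infimum is at least $\EE(\mathcal C_B\mid\psi_B)$. Therefore $L''(\psi_z)\ge\EE(\mathcal C_B\mid\psi_z)$.

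With probability at least $1/2$, the event in Step~1 has conditional probability at least $1/2$ given $\psi_z$. So $\PP\{L''(\psi_z)\ge\omega\}\ge1/2$, where $\omega=c/\{2R(z)\}$.

\emph{Step 3: the variance.} Let $M=\sup e^{-L}$, and let $s_1$ and $s_2$ be the $1/8$ and $7/8$ quantiles of $\psi_z$. If $L'(s_2)>0$, convexity gives $1/8\le M/L'(s_2)$. So $L'(s_2)\le8M$, and similarly $L'(s_1)\ge-8M$. The set $[s_1,s_2]\cap\{L''\ge\omega\}$ has probability at least $1/4$, and hence length at least $1/(4M)$. Integrating $L''\geq0$ over $[s_1,s_2]$ gives $\omega/(4M)\le16M$. By (L1), $\Var\psi_z\le C/\omega$. Finally, $\Var\psi_z=\Var(\phi_z-\phi_0)+2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
Suppose $\chi(z_0)>0$ for some $z_0\ne0$.

\emph{All pairs are asymptotically dependent.} By Proposition~\ref{prop:classes} and $B_1$, $\{z:\chi(z)>0\}$ is a subgroup of $\ZZ^d$ invariant under permutations and sign changes. Any non-trivial subgroup with this invariance contains $N\ZZ^d$ for some $N\ge1$.

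Fix $j$. Let $\mathcal F_n$ be generated by the values on the mirror $\ell_j\cdot z=n$, and let $z^n$ be the reflection of $0$ in that mirror. By $B_1$ and $B_2$, for bounded $F$ and $n\ge1$,
\[
\Cov\{F(X_0),F(X_{z^n})\}=\Var\EE\{F(X_0)\mid\mathcal F_n\}=\Var\EE\{F(X_0)\mid\mathcal F_n,\mathcal F_{n+1},\dots\}.
\]
The last expression is non-increasing in $n$. Take $F=1_{(t,\infty)}$, multiply by $e^t$ and let $t\to\infty$. This gives $\chi(z^1)\ge\chi(z^N)>0$. So $\chi(2e_1)>0$ and $\chi(e_1-e_2)>0$. Thus $\partial0$ lies in one class, and $\PP(\min\bm X_{\partial0}>t)\ge ce^{-t}$ for large $t$.

Suppose $\chi(e_1)=0$, so that $z_0\notin\partial0$. Let $h_t$ be an increasing version of $\PP(X_0>t\mid\bm X_{\partial0}=\cdot)$. By $B_2$,
\[
\PP(X_0>t,X_{z_0}>t)\le\PP(X_0>t,\max\bm X_{\partial0}>t)+h_t(t\bm1)e^{-t}.
\]
The first term on the right is $o(e^{-t})$, so $\liminf h_t(t\bm1)\ge\chi(z_0)$. But
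\[
\PP(X_0>t,X_{e_1}>t)\ge h_t(t\bm1)\,\PP(\min\bm X_{\partial0}>t),
\]
which contradicts $\chi(e_1)=0$. Hence $\chi(e_1)>0$, and so $\chi>0$ everywhere.

\emph{The bounds.} By \eqref{eq:chi} and \eqref{eq:tilt}, $\chi(z)=1$ if and only if $\phi_z=\phi_0$ almost surely. Such $z$ again form an invariant subgroup. If it is non-trivial, then $\chi$ and $\Gamma$ take finitely many values, and $\Gamma$ is finite by Lemma~\ref{lem:smooth}. The bounds are then immediate.

Otherwise Lemma~\ref{lem:var} applies, and it gives the bound on $\Gamma$. Put $\Theta=\Theta^{(0)}_z$ and $g(s)=\log\EE e^{s\Theta}$. By \eqref{eq:tilt}, $g(0)=g(1)=0$. For $0<s<1$, $g''(s)$ is the variance of $\phi_z-\phi_0$ under $P^\rho$, where $\rho$ has masses $1-s$ at $0$ and $s$ at $z$. Hence $g''\le CR(z)$, and $g(1/2)\ge-CR(z)/8$. By the Cauchy--Schwarz inequality,
\[
e^{2g(1/2)}\le\EE\min(1,e^\Theta)\;\EE\max(1,e^\Theta)\le2\chi(z).
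\]
Since $R\ge\log2$, the factor $2$ can be absorbed into $C$.\qed

\subsection{Proof of Theorem \ref{thm:upper}}
Normalize $F_z=F(X_z)$ to have mean zero and variance one. Put $e_1'=-e_1$ and $e_j'=e_j$ for $j\ge2$. Reflection in the mirror through $z$ with normal $\ell_j$ exchanges $z+e_1$ and $z+e_j'$. Let $w_j(k)=|e^{\iota k\cdot e_1}-e^{\iota k\cdot e_j'}|^2\le4$. Let $\mathcal A_j$ average a function or a measure on the torus over the translations by $s\ell_j$, $0\le s<2\pi$.

Fix $j$ and a finitely supported $g:\ZZ^d\to\mathbb C$, and set
\[
S_n=\sum_{\ell_j\cdot z=n}g(z)F_{z+e_1},\qquad S_n'=\sum_{\ell_j\cdot z=n}g(z)F_{z+e_j'}.
\]
With $\mathcal F_n$ as in the previous proof, $S_n$ is $\mathcal F_{n+1}$-measurable and $S'_n$ is $\mathcal F_{n-1}$-measurable. Given $\mathcal F_n$, they are independent and identically distributed. Let $m_n$ be their conditional mean. By $B_2$, the $S_n-m_n$ are martingale differences as $n$ increases, and the $S'_n-m_n$ are martingale differences as $n$ decreases. Both have second moment $\EE|S_n-S'_n|^2/2$. The triangle inequality in $L^2$ gives
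\[
\EE\Big|\sum_n(S_n-S_n')\Big|^2\le2\sum_n\EE|S_n-S_n'|^2 .
\]
With $\hat g(k)=\sum_zg(z)e^{\iota k\cdot z}$, Parseval's identity turns this into $\int|\hat g|^2w_j\,\dd\sigma\le2\int\mathcal A_j(|\hat g|^2)\,w_j\,\dd\sigma$. Every non-negative continuous function is a uniform limit of functions $|\hat g|^2$. So, as measures,
\begin{equation}\label{eq:avg}
w_j\sigma\le2\,\mathcal A_j(w_j\sigma).
\end{equation}

For all $i$ and $j$, $\ell_j\cdot(e_1-e_i')$ equals $1$ or $2$. So each $w_i$ is small on only a small part of each circle $s\mapsto k+s\ell_j$. Hence there is $\delta>0$, depending only on $d$, such that $G=\{k:\min_iw_i(k)\ge\delta\}$ satisfies $\mathcal A_j1_{G^c}\le1/4$ everywhere, for every $j$. Multiplying \eqref{eq:avg} by $1_{G^c}$ and averaging gives
\[
\mathcal A_j(1_{G^c}w_j\sigma)\le2(\mathcal A_j1_{G^c})\,\mathcal A_j(w_j\sigma)\le\tfrac12\mathcal A_j(w_j\sigma).
\]
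Thus $\mathcal A_j(w_j\sigma)\le2\mathcal A_j(1_Gw_j\sigma)$, and \eqref{eq:avg} yields
\begin{equation}\label{eq:avg2}
w_j\sigma\le16\,\mathcal A_j(1_G\sigma).
\end{equation}
In particular, $1_G\sigma\le(16/\delta)\mathcal A_j(1_G\sigma)$ for each $j$. The $\ell_j$ form a basis of $\ZZ^d$, so $\mathcal A_1\cdots\mathcal A_d$ averages over the whole torus. Applying the last inequality $d$ times gives $1_G\sigma\le(16/\delta)^d(2\pi)^{-d}\,\dd k$. Insert this in \eqref{eq:avg2} with $j=1$, where $w_1=4\sin^2k_1$. The other coordinates follow by symmetry.\qed

\subsection{Proof of Theorem \ref{thm:main}}
It is enough to exclude the second alternative of Theorem~\ref{thm:lower}.

$(i)$ Apply Theorem~\ref{thm:upper} to $F=1_{(t,\infty)}$, with correlation function $r_t$ and spectral measure $\sigma_t$. Then $r_t(z)\to\chi(z)$ as $t\to\infty$. Ergodicity gives $\sigma_t(\{0\})=0$. Since $d\ge3$, it follows that $\sigma_t(|k|_\infty\le\delta)\le C\delta^{d-2}$ for $\delta\le1$, uniformly in $t$. For $Q=\{1,\dots,n\}^d$,
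\[
\frac1{|Q|^2}\sum_{y,z\in Q}r_t(y-z)=\int\Big|\frac1{|Q|}\sum_{z\in Q}e^{\iota k\cdot z}\Big|^2\sigma_t(\dd k)\le C\delta^{d-2}+\frac{\pi^2}{n^2\delta^2}.
\]
Let $t\to\infty$, then $n\to\infty$, then $\delta\to0$. This gives $\inf_z\chi(z)=0$, which excludes the second alternative.

$(ii)$ Take $F(x)=\min\{1,\max(x-t,0)\}$, with correlation function $r_t$. Since $1_{(t+1,\infty)}\le F\le1_{(t,\infty)}$, we have $\liminf_tr_t(z)\ge\chi(z)/e$. Both $F(x)$ and $x-F(x)$ are increasing, so association gives $\Cov\{F(X_0),F(X_z)\}\le\Cov(X_0,X_z)$. Hence $r_t(ne_1)=O(e^{-\gamma n})$ for each fixed $t$.

By $B_1$ and $B_2$, the columns of the field form a stationary reversible Markov chain. The spectral theorem gives $r_t(ne_1)=\int\lambda^n\mu_t(\dd\lambda)$ for a probability measure $\mu_t$ on $[-1,1]$. The decay for even $n$ confines $\mu_t$ to $[-e^{-\gamma},e^{-\gamma}]$. So $r_t(ne_1)\le e^{-\gamma n}$ for all $n$ and $t$. Therefore $\chi(ne_1)\le e^{1-\gamma n}$, which is incompatible with a polynomial lower bound.\qed

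\section{Proofs for specific examples}\label{app:ex}
Consider $\bm X=E\bm1+\bm W$ from Section~\ref{sec:HR}. Assumption $B_1$ is clear. The precision matrix of $\bm W_B$ has non-positive off-diagonal entries and non-negative row sums. So the joint density of $(E,\bm X_B)$ satisfies \eqref{eq:tp}, which gives $A_1$.

Given $E$ and all other sites, $X_y$ is normal with fixed variance and with mean equal to the average of its neighbours. The variable $E$ is a limit of averages over any mirror, and the two sides of a mirror are conditionally independent for $\bm W$. These two facts give $B_2$.

Finally, $e^t\,\PP(\bm X_B-t\bm1\in\cdot)=\int_{-t}^\infty e^{-s}\,\PP(s\bm1+\bm W_B\in\cdot)\,\dd s$ increases to a multiple of the stated H\"usler--Reiss measure. The marginal standardization is asymptotically a shift, so $A_2$ holds.
\end{appendices}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
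Aizenman, M. and Duminil-Copin, H. (2021). Marginal triviality of the scaling limits of critical 4D Ising and $\phi^4_4$ models. \emph{Ann. of Math.} 194.

Asenova, S. and Segers, J. (2023). Extremes of Markov random fields on block graphs: max-stable limits and structured H\"usler--Reiss distributions. \emph{Extremes} 26.

Besag, J. (1974). Spatial interaction and the statistical analysis of lattice systems. \emph{J. R. Stat. Soc. B} 36.

Bobkov, S. and Madiman, M. (2011). The entropy per coordinate of a random vector is highly constrained under convexity conditions. \emph{IEEE Trans. Inform. Theory} 57.

Borell, C. (1975). Convex set functions in $d$-space. \emph{Period. Math. Hungar.} 6.

Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22.

Brascamp, H. J., Lieb, E. H. and Lebowitz, J. L. (1975). The statistical mechanics of anharmonic lattices. \emph{Bull. Int. Statist. Inst.} 46.

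Casey, A. and Papastathopoulos, I. (2023). Decomposable tail graphical models. arXiv:2302.05182.

Colangelo, A., M\"uller, A. and Scarsini, M. (2006). Positive dependence and weak convergence. \emph{J. Appl. Probab.} 43.

Dario, P. (2024). Upper bounds on the fluctuations for a class of degenerate convex $\nabla\phi$-interface models. \emph{ALEA} 21.

Engelke, S., Hentschel, M., Lalancette, M. and R\"ottger, F. (2024). Graphical models for multivariate extremes. arXiv:2402.02187.

Engelke, S. and Hitz, A. S. (2020). Graphical models for extremes. \emph{J. R. Stat. Soc. B} 82.

F\"ollmer, H. (1980). On the global Markov property. In \emph{Quantum Fields: Algebras, Processes}. Springer.

Fr\"ohlich, J., Simon, B. and Spencer, T. (1976). Infrared bounds, phase transitions and continuous symmetry breaking. \emph{Comm. Math. Phys.} 50.

Hitz, A. and Evans, R. (2016). One-component regular variation and graphical modeling of extremes. \emph{J. Appl. Probab.} 53.

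Karlin, S. and Rinott, Y. (1980). Classes of orderings of measures and related correlation inequalities I. \emph{J. Multivariate Anal.} 10.

Lyons, R. and Peres, Y. (2016). \emph{Probability on Trees and Networks}. Cambridge University Press.

Lyons, T. J. and Zheng, W. (1988). A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158.

Magazinov, A. and Peled, R. (2022). Concentration inequalities for log-concave distributions with applications to random surface fluctuations. \emph{Ann. Probab.} 50.

Naor, A., Peres, Y., Schramm, O. and Sheffield, S. (2006). Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces. \emph{Duke Math. J.} 134.

Papastathopoulos, I. and Strokorb, K. (2016). Conditional independence among max-stable laws. \emph{Statist. Probab. Lett.} 108.

Papastathopoulos, I., Strokorb, K., Tawn, J. A. and Butler, A. (2017). Extreme events of Markov chains. \emph{Adv. Appl. Probab.} 49.

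Papastathopoulos, I. and Wadsworth, J. L. (2026). Geometric extremal graphical models and coefficients of extremal dependence on block graphs. arXiv:2601.00239.

Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34.

R\"ottger, F., Engelke, S. and Zwiernik, P. (2023). Total positivity in multivariate extremes. \emph{Ann. Statist.} 51.

Segers, J. (2020). One- versus multi-component regular variation and extremes of Markov trees. \emph{Adv. Appl. Probab.} 52.

Sellke, M. (2024). Localization of random surfaces with monotone potentials and an FKG-Gaussian correlation inequality. arXiv preprint.

Siburg, K. F. and Strothmann, C. (2021). Stochastic monotonicity and the Markov product for copulas. \emph{J. Math. Anal. Appl.} 503.

Smith, R. L. (1992). The extremal index for a Markov chain. \emph{J. Appl. Probab.} 29.

Tim\'ar, \'A. (2013). Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141.
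\endgroup
\end{document}
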